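\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\vep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Monochromatic tilings of random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Gy\'arf\'as, and Pyber proved that the vertices of an $r$-edge-coloured complete graph can be partitioned into a bounded number of monochromatic cycles. Their theorem has been extended in two directions:
\begin{itemize}
\item Corsten and Mendon\c{c}a replaced the cycles by any sequence $F_1,F_2,\ldots$ of graphs of maximum degree at most $\Delta$, where $F_m$ has $m$ vertices; and
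\item Lang and Lo replaced the complete graph by a sparse random graph $G(n,p)$.
\end{itemize}
The two replacements cannot be made together in general, even when $p=1/2$. We prove that they can whenever the graphs $F_m$ are bipartite and $p\ge C(\log n/n)^{1/(q+1)}$, where $q=(r-1)(\Delta-1)+1$. The statement fails for $p=o((\log n/n)^{1/q})$. We also prove a version for bounded-degree $k$-partite hypergraphs in the random $k$-uniform hypergraph with $p\ge n^{-c}$, which gives partitions into a bounded number of monochromatic tight cycles.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$k$-graph} is a finite $k$-uniform hypergraph, and $|G|$ is the number of vertices of $G$. A $k$-graph is \emph{$k$-partite} if its vertices can be split into $k$ parts so that each edge has one vertex in each part. A sequence $\cF=(F_1,F_2,\ldots)$ of $k$-graphs is \emph{$\Delta$-bounded} if $|F_m|=m$ and $F_m$ has maximum degree at most $\Delta$, for every $m$. It is \emph{$k$-partite} if all its members are. Given an edge-coloured $k$-graph $G$, an \emph{$\cF$-tiling} of $U\subset V(G)$ is a partition of $U$ into \emph{tiles}, each of which is the vertex set of a monochromatic copy of a member of $\cF$. Its \emph{size} is the number of tiles. Let $\tau_r(G,\cF)$ be the least $N$ such that $V(G)$ has an $\cF$-tiling of size at most $N$ under every $r$-colouring of $E(G)$.

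Erd\H{o}s, Gy\'arf\'as, and Pyber~\cite{EGP} showed that $\tau_r(K_n,\cF)=O(r^2\log r)$ when $\cF$ is the sequence of cycles, where vertices and edges count as cycles. Grinshpun and S\'ark\"ozy~\cite{GS} conjectured that every $\Delta$-bounded sequence admits a bound independent of $n$, and proved this for two colours. The general case is due to Corsten and Mendon\c{c}a.

\begin{theorem}[\cite{CM}]\label{thm:CM}
For all $r,\Delta\ge2$ there exists $N$ such that $\tau_r(K_n,\cF)\le N$ for every $n$ and every $\Delta$-bounded sequence $\cF$ of graphs.
\end{theorem}

For bipartite sequences, Gir\~ao and Janzer~\cite{GJ} showed that one can take $N=\exp(O_r(\Delta))$. For hypergraphs, Bustamante, Corsten, Frankl, Pokrovskiy, and Skokan~\cite{BCFPS} proved that boundedly many monochromatic tight cycles partition any $r$-coloured complete $k$-graph.

A second line of work, begun by Bal and DeBiasio~\cite{BD}, asks which results of this kind hold in random graphs. Let $G^{(k)}(n,p)$ be the random $k$-graph on $n$ vertices with edge probability $p=p(n)\in(0,1)$, and let $G(n,p):=G^{(2)}(n,p)$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$.'' Buci\'c, Kor\'andi, and Sudakov~\cite{BKS} found the threshold for covering by boundedly many monochromatic trees. Kor\'andi, Mousset, Nenadov, \v{S}kori\'c, and Sudakov~\cite{KMNSS} obtained covers by cycles, and their question about partitions was answered by Lang and Lo.

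\begin{theorem}[\cite{LL}]\label{thm:LL}
Let $r\ge2$ and $p\ge2^9r^5n^{-1/(2r)}$. Then whp every $r$-edge-colouring of $G(n,p)$ admits a partition of the vertices into at most $1000r^4\log r$ monochromatic cycles.
\end{theorem}

This leaves open whether Theorem~\ref{thm:CM} has a random analogue as well. The most modest guess would be the following.

\begin{conjecture}[false]\label{conj:false}
For all $r,\Delta\ge2$ and every $\Delta$-bounded sequence $\cF$ of graphs, there exists $N$ such that whp $\tau_r(G(n,\frac12),\cF)\le N$.
\end{conjecture}

There are two obstructions, one for the sequence and one for the edge probability. The second adapts a colouring from~\cite{BD}.

\begin{proposition}\label{prop:lower}
Let $r,\Delta\ge2$ and $q:=(r-1)(\Delta-1)+1$. Let $X$ be an independent set in a graph $G$.
\begin{enumerate}
\item If $F_m$ is connected and not bipartite for all $m\ge m_0$, then $\tau_r(G,\cF)\ge|X|/m_0$.
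\item Suppose that each $F_m$ consists of $\lfloor m/(2\Delta)\rfloor$ disjoint copies of $K_{\Delta,\Delta}$ and isolated vertices. If no vertex of $G$ has $q$ or more neighbours in $X$, then $\tau_r(G,\cF)\ge|X|/(2\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), colour the edges meeting $X$ red and all others blue. The red graph is bipartite and no blue edge meets $X$, so every tile meeting $X$ has fewer than $m_0$ vertices.

For (2), give colour $r$ to the edges missing $X$. For each $w\notin X$, colour the edges from $w$ to $X$ with $1,\ldots,r-1$, using each colour at most $\Delta-1$ times. Then no monochromatic $K_{\Delta,\Delta}$ meets $X$, so every tile contains fewer than $2\Delta$ vertices of $X$. This proves Proposition~\ref{prop:lower}.
\end{proof}

Whp $G(n,\frac12)$ has an independent set of size at least $\log n$, so Conjecture~\ref{conj:false} fails for squares of cycles. If $p=o((\log n/n)^{1/q})$, then whp $G(n,p)$ contains a set $X$ as in (2) whose size tends to infinity (this is shown in~\cite{BD}; see also the introduction of~\cite{KMNSS}). We prove that bipartite sequences can be handled as soon as $q$ is replaced by $q+1$.

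\begin{theorem}\label{thm:graphs}
For all $r,\Delta\ge2$ there exist $C,N$ such that the following holds, where $q:=(r-1)(\Delta-1)+1$. If $p\ge C(\log n/n)^{1/(q+1)}$, then whp $\tau_r(G(n,p),\cF)\le N$ for every $\Delta$-bounded bipartite sequence $\cF$.
\end{theorem}

With a smaller exponent, the same holds in every uniformity.

\begin{theorem}\label{thm:hyper}
For all $k,r,\Delta\ge2$ there exist $c>0$ and $N$ such that if $p\ge n^{-c}$, then whp $\tau_r(G^{(k)}(n,p),\cF)\le N$ for every $\Delta$-bounded $k$-partite sequence $\cF$ of $k$-graphs.
\end{theorem}

A \emph{tight cycle} is a $k$-graph whose edges are the sets of $k$ consecutive vertices in some cyclic order. It is $k$-partite when $k$ divides its length. For $m\ge 2k$, let $F_m$ be a tight cycle on $k\lfloor m/k\rfloor$ vertices together with isolated vertices, and for $m<2k$ let $F_m$ be edgeless. Then Theorem~\ref{thm:hyper} gives a random analogue of the theorem of~\cite{BCFPS}.

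\begin{corollary}
For all $k,r\ge2$ there exist $c>0$ and $N$ such that if $p\ge n^{-c}$, then whp every $r$-edge-colouring of $G^{(k)}(n,p)$ admits a partition of the vertices into at most $N$ monochromatic tight cycles and single vertices.
\end{corollary}

Three comments are in order. The first concerns what is settled here. We have not seen the problem of combining Theorems~\ref{thm:CM} and~\ref{thm:LL} stated in print, and we know of no earlier result of this type for general sequences or for $k\ge3$, even with $p=1/2$. Theorem~\ref{thm:graphs} locates the exponent of the threshold between $1/(q+1)$ and $1/q$, but we do not determine it exactly. For $\Delta=2$ it extends the range of Theorem~\ref{thm:LL} to $p\ge C(\log n/n)^{1/(r+1)}$, with far more cycles, and stops short of the threshold $(\log n/n)^{1/r}$ conjectured in~\cite{LL}.

The second concerns the method, which comes from Nguyen's extension~\cite{Ng} of R\"odl's theorem, itself built on work of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS}. In~\cite{Ng}, a counting hypothesis at an arbitrary scale $d$ yields a bounded partition of all but $d$ vertices. The proof maintains a list of sets and a leftover. Each leftover vertex is either tied to the listed sets or is a candidate for the next one. The list grows as long as there are more than $d$ candidates, and a count of transversal copies bounds its length. Our key lemma (Lemma~\ref{lem:key}) runs this loop with absorbers as the listed sets. The free parameter $d$ is what makes it useful in random graphs, where the required count is available only for sets whose size exceeds a power of $1/p$.

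The third concerns other borrowed ideas. Absorption in this area goes back to~\cite{EGP}, and chains of absorbers terminated by Ramsey's theorem appear in~\cite{BCFPS,CM}. Exchanging vertices inside an embedded graph is used in~\cite{GJ}, and absorbers based on robust matchings are due to Montgomery~\cite{Mo}. Auxiliary graphs defined by common neighbourhoods are used in~\cite{KMNSS,LL}. From~\cite{LL} we also take the plan of making an almost complete partition robust under later deletions, and the case distinction according to whether a common neighbour sees all colours.

Logarithms are natural, and $[m]:=\{1,\ldots,m\}$. For a binomial variable $B$ we use the Chernoff bounds $\Pr(B\le\frac12\mathbb EB)\le e^{-\mathbb EB/8}$, and $\Pr(B\ge u)\le2^{-u}$ for $u\ge6\,\mathbb EB$.

\section{Some preparation}\label{sec:prep}

This section and the next involve no random graphs. Fix integers $r,s,D\ge2$, on which all constants may depend, and put
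\[b:=s(sD+1)^2,\qquad \ell:=2b,\qquad a:=3b.\]

A \emph{pattern} is an $s$-graph, possibly with repeated edges, in which every vertex lies in at most $D$ edges. A \emph{marking} of a set $X$ gives each $s$-subset of $X$ a set of colours from $[r]$. An $s$-set is \emph{marked} if it receives at least one colour. A \emph{$c$-clique} is a set all of whose $s$-subsets have colour $c$. A \emph{copy} of a pattern $H$ in colour $c$ is an injection $V(H)\to X$ that maps every edge to a set with colour $c$. A \emph{transversal} of disjoint sets $R_1,\ldots,R_j$ consists of one vertex from each, and the \emph{density} of a family of transversals is its size divided by $|R_1|\cdots|R_j|$.

Two vertices of a pattern are adjacent if they share an edge. A \emph{site} is a singleton or an edge. For a site $e$, let $e^+$ and $e^{++}$ be the sets of vertices within distance one and two of $e$, so that $|e^{++}|\le b$. A family of sites is \emph{scattered} if the sets $e^{++}$ are pairwise disjoint. At most $b^2$ vertices lie within distance four of a site. Hence a greedy choice gives the following:
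\begin{equation}\label{eq:scatter}
\begin{gathered}
\text{a pattern with $x$ vertices has a scattered family of at least $x/b^2$ singletons, and}\\
\text{a pattern with $x$ edges has a scattered family of at least $x/(Db^2)$ edges.}
\end{gathered}
\end{equation}

We need a density theorem of Conlon, Fox, and Sudakov.

\begin{theorem}[\cite{CFS}]\label{thm:CFS}
For all $\ell\ge3$, $D'\ge1$ and $\delta>0$ there exists $\gamma>0$ with the following property. Every $\ell$-partite $\ell$-graph with parts of size $y$ and at least $\delta y^\ell$ edges contains every $\ell$-partite $\ell$-graph with maximum degree at most $D'$ and at most $\gamma y$ vertices.
\end{theorem}

\begin{corollary}\label{cor:embed}
For every $\delta>0$ there exists $\gamma>0$ with the following property. Let $U$ be a family of transversals of $R_1,\ldots,R_\ell$ with density at least $\delta$. Let $H$ be a pattern with $|H|\le\gamma\min_i|R_i|$, and let $\cI$ be a scattered family of its sites. Then some injection $V(H)\to\bigcup_iR_i$ maps every edge of $H$, and every set $e^{++}$ with $e\in\cI$, into a member of $U$.
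\end{corollary}

\begin{proof}
Let $\mathcal S$ consist of the edges of $H$ and the sets $e^{++}$ with $e\in\cI$. Each vertex shares a member of $\mathcal S$ with fewer than $sD+b\le\ell$ others. So $V(H)$ can be split into $\ell$ parts, each meeting every member of $\mathcal S$ at most once. Pad each member of $\mathcal S$ to an $\ell$-set with new vertices. This gives an $\ell$-partite $\ell$-graph with maximum degree at most $D+1$ and at most $(\ell(D+1)+1)|H|$ vertices. By averaging, the sets $R_i$ have subsets of size $\min_i|R_i|$ on which $U$ has density at least $\delta$. Now apply Theorem~\ref{thm:CFS}. This proves Corollary~\ref{cor:embed}.
\end{proof}

A set $Y$ is \emph{$\delta$-attached} to $R_1,\ldots,R_a$ in colour $c$ if the transversals $T$ for which $Y\cup T$ is a $c$-clique have density at least $\delta$. The next lemma covers \emph{every} member of a small family of attached sets.

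\begin{lemma}\label{lem:cover}
For every $\delta\in(0,1]$ there is an integer $K$ with the following property. Let $R_1,\ldots,R_a$ be disjoint subsets of a set with a marking. Let $\cY$ be a nonempty family of disjoint $j$-sets outside $\bigcup_iR_i$, each $\delta$-attached to $R_1,\ldots,R_a$ in colour $c$. Let $H$ be a pattern with $K|H|\le\min_i|R_i|$, and let $\cI$ be a scattered family of at least $K|\cY|$ sites of $H$, each of size $j$. Then there are at most $K$ disjoint copies of $H$ in colour $c$, all inside $\bigcup\cY\cup\bigcup_iR_i$, such that every $Y\in\cY$ is the image of a member of $\cI$ in one of them.
\end{lemma}

\begin{proof}
Let $K$ be large in terms of $\delta$. Let $\Omega$ be the set of transversals of $R_1,\ldots,R_b$, and let $\Psi$ be the set of transversals of the other $\ell$ sets. Call $\omega\in\Omega$ and $\psi\in\Psi$ \emph{compatible} if $\omega\cup\psi$ is a $c$-clique. For $Y\in\cY$, let $\Omega_Y$ be the set of $\omega\in\Omega$ such that $Y\cup\omega\cup\psi$ is a $c$-clique for at least a $\delta/2$ fraction of $\psi\in\Psi$. Then $\Omega_Y$ has density at least $\delta/2$.

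We construct disjoint copies $\varphi_1,\varphi_2,\ldots$ of $H$ and disjoint sets $\Omega_1,\Omega_2,\ldots\subset\Omega$, each of density at least $\delta^2/32$. In particular there will be at most $32/\delta^2$ steps. At step $i$, let
\[\Omega':=\bigcup_{Y\in\cY}\Omega_Y\setminus(\Omega_1\cup\cdots\cup\Omega_{i-1}),\]
and stop if $\Omega'$ has density less than $\delta/4$. Otherwise, each $\omega\in\Omega'$ is compatible with at least a $\delta/2$ fraction of $\Psi$. So the members of $\Psi$ compatible with at least a $\delta/4$ fraction of $\Omega'$ have density at least $\delta/4$. Let $U$ consist of those among them that avoid the earlier copies. As $K$ is large, $U$ has density at least $\delta/8$.

Corollary~\ref{cor:embed} gives a copy $\varphi_i$ of $H$ in colour $c$, inside $R_{b+1}\cup\cdots\cup R_a$ and disjoint from the earlier copies, together with $\psi_i(e)\in U$ containing $\varphi_i(e^{++})$ for each $e\in\cI$. (Apply it to the sets obtained by deleting the earlier copies.) Let $\Omega_i$ be the set of $\omega\in\Omega'$ that are compatible with $\psi_i(e)$ for at least $\delta|\cI|/8$ sites $e\in\cI$. By averaging, $|\Omega_i|\ge\delta|\Omega'|/8$, as required.

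When the process stops, every $Y\in\cY$ has an index $i=i(Y)$ such that $\Omega_Y\cap\Omega_i$ has density at least $\delta^3/128$. Since $\min_i|R_i|\ge K^2|\cY|$, we can greedily choose pairwise disjoint $\omega_Y\in\Omega_Y\cap\Omega_{i(Y)}$. Since $\delta|\cI|/8\ge|\cY|$, we can then choose distinct sites $e_Y\in\cI$ with $\omega_Y$ compatible with $\psi_{i(Y)}(e_Y)$.

For each $Y$, alter $\varphi_{i(Y)}$ by mapping $e_Y$ onto $Y$ and mapping $e_Y^+\setminus e_Y$ injectively into $\omega_Y$. An edge meeting $e_Y$ now lies in the $c$-clique $Y\cup\omega_Y$. Any other edge meeting $e_Y^+$ lies in the $c$-clique $\omega_Y\cup\psi_{i(Y)}(e_Y)$. No edge is affected by two alterations, because $\cI$ is scattered. This proves Lemma~\ref{lem:cover}.
\end{proof}

Both of our absorbers rest on the following observation.

\begin{lemma}\label{lem:surplus}
Consider a bipartite graph with sides $I,Z$, where $|I|\ge|Z|$. Let $\sigma\ge0$ and $1\le m_0\le|I|$ be integers such that every $m_0$-subset of $I$ has more than $m_0+\sigma$ neighbours. Then there exists $I'\subset I$ with $|I'|>m_0$ and $|N(I')|=|I'|+\sigma$, such that $|N(P)|\ge|P|+\sigma$ for all $P\subset I'$ with $|P|\ge m_0$.
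\end{lemma}

\begin{proof}
Choose $I'$ minimal with $|I'|\ge m_0$ and $|N(I')|\le|I'|+\sigma$; such a set exists since $I$ qualifies. Then $|I'|>m_0$, and every proper subset $P$ with $|P|\ge m_0$ has more than $|P|+\sigma$ neighbours. Taking $|P|=|I'|-1$ gives $|N(I')|\ge|I'|+\sigma$. This proves Lemma~\ref{lem:surplus}.
\end{proof}

\section{Key lemma}\label{sec:key}

Let $\cH=(H_1,H_2,\ldots)$ be a sequence of patterns with $|H_x|=x$. No constant below depends on $\cH$. An \emph{$\cH$-tiling} of a set is a partition of it into monochromatic copies of members of $\cH$.

Let $d\ge1$, let $t>a$ be an integer, and let $\delta\in(0,1]$. A set $X$ with a marking is \emph{$(d,t,\delta)$-rich} if, among any $t$ disjoint subsets of $X$ of size at least $d$, there are $a+1$ whose transversal $c$-cliques have density at least $\delta$, for some colour $c$. Subsets of rich sets are rich.

\begin{lemma}\label{lem:key}
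For all $t,\delta$ and $\beta\in(0,1]$ there exist $C,N$ with the following property. Let $X$ be $(d,t,\delta)$-rich, and let $V_1,\ldots,V_t$ be a partition of $X$ into possibly empty parts. Then there are disjoint $A,E\subset X$ such that
\begin{itemize}
\item $|E|\le Cd$, $|A|\le\beta|X|$, and $A$ is disjoint from some $V_j$; and
\item for every $L\subset X\setminus(A\cup E)$, the set $A\cup L$ has an $\cH$-tiling of size at most $N$.
\end{itemize}
\end{lemma}

The exceptional set $E$ does not depend on $L$. This will let us cover $E$ afterwards with the help of vertices from $V_j$.

Here is the plan. We find an absorber in the current leftover, and set aside all vertices attached to the absorbers found so far. If more than $Cd$ vertices remain, we find the next absorber among them. No vertex of an absorber is attached to earlier absorbers, and so richness prevents $t$ repetitions. We begin with two lemmas.

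\begin{lemma}\label{lem:greedy}
For all $t,\delta$ there exists $\gamma\in(0,1)$ such that the following hold for every $(d,t,\delta)$-rich set $Y$.
\begin{enumerate}
\item If $|Y|\ge2td$, then $Y$ contains a monochromatic copy of every pattern with at most $\gamma|Y|$ vertices.
\item For every $\vep\in(0,1)$, some subset of $Y$ omitting at most $\max(\vep|Y|,2td/\gamma)$ vertices has an $\cH$-tiling of size at most $\lceil2\gamma^{-1}\log\vep^{-1}\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $t$ disjoint subsets of $Y$ of size at least $|Y|/(2t)$. By richness, some $\ell$ of them have transversal $c$-cliques of density at least $\delta$, for some $c$. Apply Corollary~\ref{cor:embed}. For (2), as long as $y\ge2td/\gamma$ vertices remain, use (1) to remove a tile of size $\lfloor\gamma y\rfloor\ge\gamma y/2$. This proves Lemma~\ref{lem:greedy}.
\end{proof}

\begin{lemma}\label{lem:absorber}
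For all $t,\delta$ there exists $\rho>0$ with the following property. Every $(d,t,\delta)$-rich set $Y$ with $|Y|\ge d/\rho$ has subsets $R\subset A$ with $|R|\ge\rho|Y|$, such that $A\setminus S$ has an $\cH$-tiling of size at most two for every $S\subset R$ with $|S|\le\rho|Y|$.
\end{lemma}

\begin{proof}
By richness, there are a colour $c$ and disjoint sets $Y_0,\ldots,Y_\ell\subset Y$, of equal size $y\ge|Y|/(2t)$, whose transversal $c$-cliques have density at least $\delta$. The transversals of $Y_1,\ldots,Y_\ell$ that form a $c$-clique with at least $\delta y/2$ vertices of $Y_0$ have density at least $\delta/2$. Apply Corollary~\ref{cor:embed} to them, and let $\gamma_1\le1$ be its constant. We obtain a copy $\varphi$ of $H_m$, where $m:=\lfloor\gamma_1y\rfloor$, and by~\eqref{eq:scatter} a scattered set $I$ of at least $m/b^2$ vertices of $H_m$ with the following property. For each $u\in I$, at least $\delta y/2$ vertices $z\in Y_0$ form a $c$-clique with $\varphi(u^+)$. Join $u$ to these vertices $z$. Replacing the images of any vertices of $I$ by distinct neighbours gives another copy of $H_m$ in colour $c$.

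By averaging, there exists $Z\subset Y_0$ of size $\lfloor\delta|I|/4\rfloor$ such that at least $\delta|I||Z|/2$ pairs in $I\times Z$ are joined. Then the set $I_0$ of vertices in $I$ with at least $\delta|Z|/4$ neighbours in $Z$ has size at least $|Z|$. Put $\sigma:=\lfloor\gamma\delta|Z|/8\rfloor$, with $\gamma$ from Lemma~\ref{lem:greedy}. If $\rho$ is small enough, then $\sigma\ge\rho|Y|$ and $\delta|Z|/8\ge2td$.

Apply Lemma~\ref{lem:surplus} to $I_0$ and $Z$ with $m_0=1$, obtaining $I'$. Let $R\subset Z$ be the neighbourhood of $I'$, and let $A:=\varphi(V(H_m)\setminus I')\cup R$. Then $|R|\ge\delta|Z|/4\ge\rho|Y|$.

Let $S\subset R$ with $|S|\le\sigma$. Since $|R\setminus S|\ge\delta|Z|/8$, Lemma~\ref{lem:greedy} gives a tile with exactly $\sigma-|S|$ vertices in $R\setminus S$ (we take none if $|S|=\sigma$). Exactly $|I'|$ vertices of $R$ are left, and by Hall's theorem they can be matched to $I'$. So the rest of $A\setminus S$ is a copy of $H_m$. This proves Lemma~\ref{lem:absorber}.
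\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\rho$ be given by Lemma~\ref{lem:absorber}, and let $\rho':=\rho\beta/(2t)$. Let $K$ be given by Lemma~\ref{lem:cover} for $\delta/2$. Choose $\vep>0$ small in terms of these constants, and then choose $C$ large.

Let $X_0:=X$. For $i=1,2,\ldots$, as long as $|X_{i-1}|\ge Cd$, do the following.
\begin{itemize}
\item Choose a set of $\lfloor\beta|X_{i-1}|/t\rfloor$ vertices of $X_{i-1}$ lying in a single part $V_j$, and apply Lemma~\ref{lem:absorber} to it. This gives $R_i\subset A_i$ with $|R_i|\ge\rho'|X_{i-1}|\ge d$, such that $A_i\setminus S$ has an $\cH$-tiling of size at most two whenever $S\subset R_i$ and $|S|\le\rho'|X_{i-1}|$.
\item Let $L_i$ be the set of $v\in X_{i-1}\setminus A_i$ such that $\{v\}$ is $\delta$-attached, in some colour, to some $a$ of the sets $R_1,\ldots,R_i$.
\item Let $X_i:=X_{i-1}\setminus(A_i\cup L_i)$.
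\end{itemize}

\begin{claim}\label{claim:stop}
Fewer than $t$ steps are performed.
\end{claim}

\begin{proof}
Otherwise, richness gives a colour $c$ and indices $i_0<\cdots<i_a\le t$ such that the transversal $c$-cliques of $R_{i_0},\ldots,R_{i_a}$ have density at least $\delta$. So some $v\in R_{i_a}$ is $\delta$-attached to the other $a$ sets. But $v\in X_{i_{a-1}}$, and this set contains no such vertex. This proves Claim~\ref{claim:stop}.
\end{proof}

Let $E$ be the last set $X_i$, and let $A:=\bigcup_iA_i$. The first conclusion of the lemma follows from Claim~\ref{claim:stop}.

For the second, let $L\subset\bigcup_iL_i$. By Lemma~\ref{lem:greedy} and the choice of $C$, boundedly many tiles inside $L\cap L_i$ cover all but at most $\vep|X_{i-1}|$ of its vertices. Split the uncovered vertices into at most $r2^t$ groups, according to the colour of attachment and the sets to which they are attached. Doing this for all $i$ gives at most $tr2^t$ groups.

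Cover the groups one at a time by Lemma~\ref{lem:cover}, each time deleting from the sets $R_j$ the vertices already used. For a group of size $y\ge1$ we use the pattern $H_x$ with $x=Kb^2y$, which has enough scattered singletons by~\eqref{eq:scatter}. Only groups from sets $L_i$ with $i\ge j$ use $R_j$. So in total at most $K^2b^2t\vep|X_{j-1}|$ vertices of $R_j$ are used. Since $\vep$ is small, this is at most $\frac{\delta}{2a}\rho'|X_{j-1}|$. Hence every group is still $(\delta/2)$-attached when its turn comes, and each set $R_j$ that it needs still has at least $\frac12\rho'|X_{j-1}|\ge Kx$ vertices. Thus Lemma~\ref{lem:cover} applies each time.

Finally, what remains of each $A_i$ has an $\cH$-tiling of size at most two. This proves Lemma~\ref{lem:key}.
\end{proof}

For $h\ge s$, Ramsey's theorem with $r+1$ colours, the extra colour being used for unmarked sets, gives an integer $t(h)>a$ such that
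\begin{equation}\label{eq:ramsey}
\begin{gathered}
\text{if every $h$-subset of a set of size $t(h)$ contains a marked $s$-set,}\\
\text{then the set contains a $c$-clique of size $a+1$ for some $c$.}
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:indep}
For every $h\ge s$ there exists $N$ such that if every $h$-subset of $X$ contains a marked $s$-set, then $X$ has an $\cH$-tiling of size at most $N$.
\end{corollary}

\begin{proof}
Let $t:=t(h)$. By~\eqref{eq:ramsey} and the pigeonhole principle, $X$ is $(1,t,2^{-t}/r)$-rich. Apply Lemma~\ref{lem:key} with $L=X\setminus(A\cup E)$, and cover $E$ by copies of $H_1$. This proves Corollary~\ref{cor:indep}.
\end{proof}

\section{Passing to random hypergraphs}\label{sec:random}

From now on, fix $k,r,\Delta\ge2$, and let $G:=G^{(k)}(n,p)$ and $V:=V(G)$. We use the previous sections with
\[s:=\Delta(k-1),\qquad D:=2\Delta,\qquad\text{and we put}\quad f:=\tbinom{s}{k-1}.\]
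For $S\subset V$, let $N(S)$ now denote the set of $w\in V\setminus S$ such that $y\cup\{w\}\in E(G)$ for every $(k-1)$-subset $y$ of $S$. Given a colouring, let $N_c(S)$ consist of those $w\in N(S)$ for which all these edges have colour $c$. For $k=2$ these are common neighbourhoods. For $Z\subset V$ and $\delta>0$, the \emph{$(Z,\delta)$-marking} of $V\setminus Z$ gives an $s$-set $S$ the colour $c$ whenever $|N_c(S)\cap Z|\ge\delta np^f$.

Let $\cF$ be a $\Delta$-bounded $k$-partite sequence. We turn it into a sequence $\cH$ of patterns. Let $F_m^*$ be the disjoint union of $k$ copies of $F_m$. Call the vertices in the $i$th part of the $i$th copy \emph{connectors}, and call all other vertices \emph{base vertices}. There are $m$ connectors and $(k-1)m$ base vertices, and each edge contains exactly one connector.

For a connector $u$, let $S(u)$ be the set of base vertices that share an edge with $u$. Then $|S(u)|\le s$, and each base vertex lies in at most $\Delta$ of these sets. If $m\ge2\Delta$, enlarge the sets $S(u)$, one base vertex at a time, until each has size $s$, keeping every base vertex in at most $D$ of them. This is possible because at any time at least half of the base vertices, and so at least $s$ of them, lie in fewer than $D$ of the sets.

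For $x\ge1$, let $m:=\lfloor x/(k-1)\rfloor$. If $m<2\Delta$, let $H_x$ be edgeless, with no connectors. Otherwise, let $H_x$ consist of the base vertices of $F_m^*$ and $x-(k-1)m$ isolated vertices, with the sets $S(u)$ as edges. Suppose that $\varphi\colon V(H_x)\to V$ is an injection, and that the connectors $u$ are mapped to distinct further vertices in $N_c(\varphi(S(u)))$. Then all the vertices used have an $\cF$-tiling of size at most $3k\Delta$. We call this \emph{completing} $\varphi$. It needs at most $x$ connectors.

The next two lemmas provide Hall's condition for completions.

\begin{lemma}\label{lem:sunflower}
Fix integers $h>h'\ge0$ with $h\ge k-1$, and let $g':=\binom h{k-1}-\binom{h'}{k-1}$. Whp the following holds. Let $T_1,\ldots,T_m$ be $h$-sets that contain a common $h'$-set $S$ and are otherwise disjoint, and let $U$ be disjoint from them. Then there are at most
\[6p^{g'}m|U|+4h(m+|U|)\log n\]
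pairs $(i,w)\in[m]\times U$ such that $y\cup\{w\}\in E(G)$ for every $(k-1)$-set $y\subset T_i$ not contained in $S$.
\end{lemma}

\begin{proof}
Distinct pairs involve disjoint sets of edges, so their number is binomial with mean $p^{g'}m|U|$. It exceeds the stated bound with probability at most $n^{-2h(m+|U|)}$. For given $m$ and $|U|$, there are at most $n^{hm+|U|}$ choices of the sets. A union bound proves Lemma~\ref{lem:sunflower}.
\end{proof}

\begin{lemma}\label{lem:hall}
Fix $\delta>0$, and suppose that $np^f/\log n\to\infty$. Whp the following holds. Let $S_1,\ldots,S_m$ be $s$-sets disjoint from a set $Z$, with no vertex in more than $D$ of them. For each $i$, let $\Gamma_i\subset N(S_i)\cap Z$ have size at least $\delta np^f$. Then $|\bigcup_i\Gamma_i|\ge\min(2m,\delta n/12)$.
\end{lemma}

\begin{proof}
Let $U:=\bigcup_i\Gamma_i$, and suppose that $|U|<2m$. Choose $m'\ge m/(sD)$ of the sets $S_i$ that are pairwise disjoint. By Lemma~\ref{lem:sunflower} with $h=s$ and $h'=0$,
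\[\delta np^fm'\le6p^fm'|U|+4s(1+2sD)m'\log n.\]
The last term is at most half of the left side for large $n$, so $|U|\ge\delta n/12$. This proves Lemma~\ref{lem:hall}.
\end{proof}

Let $t>a$ be an integer, and let $\delta(\cdot)$ be a function from $(0,1]$ to $(0,1]$. Say that $p=p(n)$ and $d=d(n)\ge1$ are \emph{admissible} for $t$ and $\delta(\cdot)$ if $np^f/\log n\to\infty$, $d=o(n)$, and for each fixed $\zeta\in(0,1]$ the following holds whp:
\begin{equation}\label{eq:admissible}
\begin{gathered}
\text{for every $r$-colouring of $E(G)$ and every $Z\subset V$ with $|Z|\ge\zeta n$,}\\
\text{the $(Z,\delta(\zeta))$-marking makes $V\setminus Z$ a $(d/\delta(\zeta),t,\delta(\zeta))$-rich set.}
\end{gathered}
\end{equation}
Before exposing $G$, fix a partition $V_0,V_1,\ldots,V_t$ of $V$ into parts whose sizes differ by at most one.

\begin{lemma}\label{lem:robust}
For all $t$ and $\delta(\cdot)$ there exist $C_1,N_1$ such that, if $p$ and $d$ are admissible, then whp the following holds. For every $r$-colouring of $E(G)$ and every $\Delta$-bounded $k$-partite sequence $\cF$, there exist $j\in[t]$ and $E\subset V$ with $|E|\le C_1d$, such that $V\setminus(E\cup S)$ has an $\cF$-tiling of size at most $N_1$ for every $S\subset V_j$.
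\end{lemma}

\begin{proof}
We use~\eqref{eq:admissible} and Lemma~\ref{lem:hall} for finitely many parameters, all determined by $k,r,\Delta,t$ and $\delta(\cdot)$. So we may assume that their conclusions hold and that $n$ is large.

\begin{claim}\label{claim:greedy}
For each fixed $\zeta>0$ there exists $\gamma>0$ such that, for every $Y\subset V$ with $|Y|\ge\zeta n$ and every $m\le\gamma n$, some $m$-subset of $Y$ has an $\cF$-tiling of size at most $2\Delta$.
\end{claim}

\begin{proof}
We may assume that $m\ge2\Delta$. Split $Y$ into sets $X,Z$ of size at least $\zeta n/3$. If $\gamma$ is small, then by~\eqref{eq:admissible} and Lemma~\ref{lem:greedy}, $X$ contains a monochromatic copy of $H_{(k-1)m}$ in the $(Z,\delta(\zeta/3))$-marking. By Lemma~\ref{lem:hall} and Hall's theorem, it can be completed within $Z$. This gives a monochromatic $F_m^*$, which contains $F_m$. This proves Claim~\ref{claim:greedy}.
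\end{proof}

\begin{claim}\label{claim:top}
For some constant $\rho>0$ there are $R\subset A_0\subset V_0$ with $|R|\ge\rho n$, such that $A_0\setminus S$ has an $\cF$-tiling of size at most $k+2\Delta$ for every $S\subset R$ with $|S|\le\rho n$.
\end{claim}

\begin{proof}
Split $V_0$ into sets $X,Z$ of size at least $n/(5t)$, and let $\delta:=\delta(1/(5t))$. For a small constant $\gamma\le\delta/24$ and $m:=\lfloor\gamma n\rfloor$, the set $X$ contains a copy $\varphi$ of $H_{(k-1)m}$ in some colour $c$ of the $(Z,\delta)$-marking. Let $I$ be its set of $m$ connectors, and join each $u\in I$ to the vertices of $N_c(\varphi(S(u)))\cap Z$.

Put each vertex of $Z$ independently into $Z_1$, $Z_2$ or $Z_3$, with probabilities $\gamma/4$, $\gamma/4$ and $1-\gamma/2$. By Chernoff's inequality, there is an outcome in which $|Z_1\cup Z_2|\le m$, and every $u\in I$ has at least $\gamma\delta np^f/8$ neighbours in each of $Z_1,Z_2$ and at least $\delta np^f/2$ neighbours in $Z_3$. Let $\alpha:=\gamma\delta/96$ and $m_0:=\lfloor\alpha n/2\rfloor$. By Lemma~\ref{lem:hall}, every $P\subset I$ has at least $\min(2|P|,\alpha n)$ neighbours in each of $Z_1,Z_2$, and at least $|P|$ neighbours in $Z_3$.

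Let $\gamma'\le\alpha/3$ be given by Claim~\ref{claim:greedy} for $\zeta=\alpha/3$, and let $\sigma:=\lfloor\gamma'n\rfloor\le m_0$. Apply Lemma~\ref{lem:surplus} to $I$ and $Z_1\cup Z_2$. Let $I'$ be the resulting set, and let $Z'\subset Z_1\cup Z_2$ be its neighbourhood. Put $R:=Z'\cap Z_2$, so that $|R|\ge2m_0$. Match $I\setminus I'$ into $Z_3$, and let $A_0$ consist of the matched vertices, the image of $\varphi$, and $Z'$.

Let $S\subset R$ with $|S|\le\sigma$. Since $|R\setminus S|\ge\alpha n/3$, Claim~\ref{claim:greedy} gives $S'\subset R\setminus S$ of size $\sigma-|S|$ with an $\cF$-tiling of size at most $2\Delta$. The set $Z'\setminus(S\cup S')$ has size $|I'|$. Every $P\subset I'$ has at least $|P|$ neighbours in it: this follows from Lemma~\ref{lem:surplus} if $|P|\ge m_0$, and by counting neighbours in $Z_1$ otherwise. So by Hall's theorem, $A_0\setminus(S\cup S')$ is spanned by a monochromatic $F_m^*$. Taking $\rho:=\gamma'$ proves Claim~\ref{claim:top}.
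\end{proof}

Let $\delta':=\delta(\rho)$ and $\beta:=\min(\rho/2,\delta'/24)$. Give $X:=V\setminus A_0$ the $(R,\delta')$-marking, under which it is $(d/\delta',t,\delta')$-rich. Apply Lemma~\ref{lem:key} with the parts $V_1\cup(V_0\setminus A_0),V_2,\ldots,V_t$. We obtain $A$, $E$ and $j$, with $|E|\le C_1d$, $|A|\le\beta n$, and $A\cap V_j=\emptyset$.

Now let $S\subset V_j$. By repeated use of Claim~\ref{claim:greedy}, boundedly many tiles inside $X\setminus(A\cup E\cup S)$ cover all of it except for a set $L$ with $|L|\le\beta n$. The set $A\cup L$ has an $\cH$-tiling of bounded size. Its members have at most $2\beta n\le\delta'n/12$ connectors in total. So by Lemma~\ref{lem:hall} and Hall's theorem, they can be completed disjointly within $R$. This uses at most $\rho n$ vertices of $R$, and Claim~\ref{claim:top} tiles the rest of $A_0$. This proves Lemma~\ref{lem:robust}.
\end{proof}

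Two tasks remain for each of our theorems: to verify~\eqref{eq:admissible}, and to cover $E$ by boundedly many disjoint tiles inside $E\cup V_j$.

\section{Finishing the proof for hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
By Ramsey's theorem, choose $h>s$ such that every $r$-colouring of the $(k-1)$-subsets of an $h$-set has a monochromatic $s$-set. By the pigeonhole principle, for every $h$-set $T$ and every $W\subset V$,
\begin{equation}\label{eq:link}
|N(T)\cap N_c(S)\cap W|\ge\frac{|N(T)\cap W|}{r2^h}\quad\text{for some $s$-set $S\subset T$ and some colour $c$.}
\end{equation}
Let $g:=\binom h{k-1}$, and let $t:=t(h)$ be as in~\eqref{eq:ramsey}. Suppose that $p\ge n^{-1/(2g+1)}$, and put $d:=\lceil p^{-g}\log n\rceil$. Then $d=o(np^g)$. In particular $d=o(n)$ and $np^f/\log n\to\infty$.

\begin{claim}\label{claim:adm}
For some function $\delta(\cdot)$ depending only on $k,r,\Delta$, the values $p$ and $d$ are admissible.
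\end{claim}

\begin{proof}
Fix $\zeta\in(0,1]$. For $Z\subset V$ with $|Z|\ge\zeta n$, call an $h$-set $T\subset V\setminus Z$ \emph{poor} if $|N(T)\cap Z|<\zeta np^g/2$. Given $Z$ and $d$ disjoint $h$-sets outside it, the probability that all of them are poor is at most $\exp(-\zeta dnp^g/8)$. There are at most $2^nn^{hd}$ such choices. Since $dp^g\ge\log n$ and $np^g/\log n\to\infty$, whp no $Z$ has $d$ disjoint poor sets. Assume this, together with the conclusion of Lemma~\ref{lem:sunflower} for $h'=s$.

Fix a colouring and a set $Z$. Some set $B$ of at most $hd$ vertices meets every poor set. Let $\kappa:=\zeta/(r2^{h+1})$, let $\delta\le\kappa/(12+8h)$ be a small constant, and consider the $(Z,\delta)$-marking. Call an $h$-set $T\subset V\setminus Z$ a \emph{$c$-witness} for an $s$-set $S\subset T$ if $|N(T)\cap N_c(S)\cap Z|\ge\kappa np^g$.

Suppose that $S$ has $d$ $c$-witnesses that are disjoint outside $S$, and put $U:=N_c(S)\cap Z$. By Lemma~\ref{lem:sunflower},
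\[\kappa np^gd\le6p^{g-f}d|U|+4hd\log n+4h|U|\log n\le(6+4h)p^{g-f}d|U|+\tfrac12\kappa np^gd.\]
So $|U|\ge\delta np^f$, which means that $S$ has colour $c$. Consequently, if $S$ does not have colour $c$, then some set $B(S,c)$ of at most $hd$ vertices meets $T\setminus S$ for every $c$-witness $T$ for $S$. If $S$ has colour $c$, put $B(S,c):=\emptyset$.

Let $X_1,\ldots,X_t\subset V\setminus Z$ be disjoint sets of size at least $d/\delta$, and let $Q$ be a uniformly random transversal. Call $Q$ \emph{spoilt} if it meets $B$, or if $Q\setminus S$ meets $B(S,c)$ for some $s$-set $S\subset Q$ and some $c$. Conditioning on the vertices of $S$ in each case, we see that $Q$ is spoilt with probability at most $(1+r2^t)th\delta\le\frac12$.

If $Q$ is not spoilt, then none of its $h$-subsets $T$ is poor. By~\eqref{eq:link}, each such $T$ is a $c$-witness for some $S\subset T$ and some $c$, and then $S$ has colour $c$. So by~\eqref{eq:ramsey}, $Q$ contains a monochromatic clique of size $a+1$. Hence, for some colour $c$, some $a+1$ of the sets $X_i$ have transversal $c$-cliques of density at least $1/(r2^{t+1})\ge\delta$. This proves Claim~\ref{claim:adm}.
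\end{proof}

By Chernoff's inequality, whp $|N(T)\cap V_j|\ge np^g/(5t)$ for every $h$-set $T$ and every $j\in[t]$. Given a colouring and a sequence $\cF$, take $E$ and $j$ from Lemma~\ref{lem:robust}, and let $W:=V_j\setminus E$. Give an $s$-set $S\subset E$ the colour $c$ if $|N_c(S)\cap W|\ge|E|$. Since $|E|\le C_1d=o(np^g)$, it follows from~\eqref{eq:link} that every $h$-subset of $E$ contains a marked $s$-set.

By Corollary~\ref{cor:indep}, $E$ has an $\cH$-tiling of bounded size. It has at most $|E|$ connectors in total, so it can be completed greedily within $W$. Lemma~\ref{lem:robust} tiles the remaining vertices. This proves Theorem~\ref{thm:hyper}.
\end{proof}

\section{Finishing the proof for graphs}

In this section $k=2$, so $s=f=\Delta$. We assume that $p\ge(\log n/n)^{1/(q+1)}$, and put
\[d:=\lceil p^{-1}\log n\rceil,\qquad t:=r(a+1),\qquad\eta:=1/(2r).\]
Since $q\ge\Delta$, we have $np^\Delta/\log n\to\infty$ and $d=o(n)$. Sets of $r(\Delta-1)+1$ vertices need not have common neighbours in this range, so both tasks require new arguments.

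Disjoint sets $X,Y$ form an \emph{$(\vep,\eta,p)$-lower-regular} pair in a graph if there are at least $(\eta-\vep)p|X'||Y'|$ edges between $X'$ and $Y'$, for all $X'\subset X$ and $Y'\subset Y$ with $|X'|\ge\vep|X|$ and $|Y'|\ge\vep|Y|$. In such a pair, all but at most $\vep|Y|$ vertices of $Y$ have at least $(\eta-\vep)p|X|$ neighbours in $X$. Also, $(X',Y)$ is $(\vep/\alpha,\eta,p)$-lower-regular whenever $X'\subset X$ and $|X'|\ge\alpha|X|$. We need the inheritance lemma of Allen, B\"ottcher, H\`an, Kohayakawa, and Person~\cite[Lemma~1.26]{ABHKP}, which is also stated in~\cite{LL}.

\begin{lemma}[\cite{ABHKP}]\label{lem:inherit}
For all $\vep',\eta>0$ there exist $\vep_0,C_0>0$ such that for all $0<\vep<\vep_0$ and $0<p<1$, whp $G=G(n,p)$ has the following property. Let $(X,Y)$ be $(\vep,\eta,p)$-lower-regular in a subgraph $G'$ of $G$, where $|X|\ge C_0\max(p^{-2},p^{-1}\log n)$ and $|Y|\ge C_0p^{-1}\log(en/|X|)$. Then, for all but at most $C_0p^{-1}\log(en/|X|)$ vertices $u$, the pair $(N_G(u)\cap X,Y)$ is $(\vep',\eta,p)$-lower-regular in $G'$.
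\end{lemma}

We may also assume the following, which holds whp~\cite[Lemma~3.8]{KMNSS}:
\begin{equation}\label{eq:edges}
\tfrac12p|X||Y|\le e_G(X,Y)\le\tfrac32p|X||Y|\quad\text{for all disjoint $X,Y$ of size at least $36d$.}
\end{equation}
The next lemma is a standard density increment argument.

\begin{lemma}\label{lem:pair}
For every $\vep\in(0,\frac14]$ there exists $\gamma=\gamma(\vep)\in(0,1)$ with the following property. For every $r$-colouring and all disjoint $X,Z$ of size at least $36d/\gamma$, there are $X'\subset X$ and $Z'\subset Z$ with $|X'|\ge\gamma|X|$ and $|Z'|\ge\gamma|Z|$, such that $(X',Z')$ is $(\vep,\eta,p)$-lower-regular in some colour.
\end{lemma}

\begin{proof}
By~\eqref{eq:edges}, some colour $c$ has at least $\eta p|X||Z|$ edges between $X$ and $Z$. Measure the density of a pair by its number of edges of colour $c$, divided by $p$ times the product of the two sizes.

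Suppose that the current pair $(X,Z)$ has density $\lambda\ge\eta$ and is not $(\vep,\eta,p)$-lower-regular. By averaging, it has a subpair $(X',Z')$ with sizes $\lceil\vep|X|\rceil$ and $\lceil\vep|Z|\rceil$ and density less than $\lambda-\vep$. Then one of the pairs $(X',Z\setminus Z')$, $(X\setminus X',Z')$, $(X\setminus X',Z\setminus Z')$ has density at least $\lambda+\vep^3$, and we pass to it. Each step keeps at least an $\vep$ fraction of each side. By~\eqref{eq:edges} there are at most $2\vep^{-3}$ steps. Taking $\gamma:=\vep^{2\vep^{-3}+1}$ proves Lemma~\ref{lem:pair}.
\end{proof}

\begin{lemma}\label{lem:cliques}
For every $\zeta\in(0,1]$ there exists $\delta>0$ such that whp the following holds for every $r$-colouring. Let $X_1,\ldots,X_t,Z$ be disjoint, with $|Z|\ge\zeta n$ and $|X_i|\ge d/\delta$ for all $i$. Then there are a colour $c$ and $a+1$ of the sets $X_i$ with the following property. If $\Delta$ vertices are drawn uniformly and independently from each of these sets, then with probability at least $\delta$ they are all distinct and form a $c$-clique in the $(Z,\delta)$-marking.
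\end{lemma}

\begin{proof}
Let $w:=\Delta(a+1)$ and $\xi:=2^{-w}/(8\Delta)$. Let $\theta_{\Delta-1}:=\min(\xi,\eta/2)$. For $j=\Delta-2,\ldots,0$ in turn, choose $\theta_j\in(0,\theta_{j+1}]$ smaller than the value $\vep_0$ given by Lemma~\ref{lem:inherit} for $\vep'=\eta\theta_{j+1}/4$. For $i=t,\ldots,1$ in turn, let $\vep_i:=\theta_0\gamma(\vep_{i+1})\cdots\gamma(\vep_t)$. Finally, let $\delta$ be small in terms of $\zeta$ and these constants.

Put $Z_0:=Z$. For $i=1,\ldots,t$, apply Lemma~\ref{lem:pair} with $\vep_i$ to $X_i$ and $Z_{i-1}$, obtaining $T_i\subset X_i$, $Z_i\subset Z_{i-1}$ and a colour $c_i$. By the choice of $\vep_i$, each pair $(Z_t,T_i)$ is $(\theta_0,\eta,p)$-lower-regular in colour $c_i$. Some $a+1$ indices share a colour $c$. Let $\mathcal T$ be the family of the corresponding sets $T_i$.

Draw $u_1,\ldots,u_\Delta$ independently, each uniformly from a prescribed member of $\mathcal T$, where the same member may be prescribed repeatedly. Let $Y_j$ be the common neighbourhood of $u_1,\ldots,u_j$ in $Z_t$ in colour $c$, so that $Y_0=Z_t$. Say that step $j$ \emph{succeeds} if
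\begin{itemize}
\item $|Y_j|\ge(\eta p/2)^j|Z_t|$; and
\item if $j<\Delta$, then $(Y_j,T)$ is $(\theta_j,\eta,p)$-lower-regular in colour $c$ for every $T\in\mathcal T$.
\end{itemize}

Step $0$ succeeds. Suppose that step $j<\Delta$ has succeeded. With probability at least $1-\theta_j$, we have $|Y_{j+1}|\ge\eta p|Y_j|/2$. If $j\le\Delta-2$, then $|Y_j|=\Omega(np^{\Delta-2})$, so Lemma~\ref{lem:inherit} and~\eqref{eq:edges} apply to $Y_j$. They show that all but $O(d)$ vertices $u$ outside $Y_j$ have at most $2p|Y_j|$ neighbours in $Y_j$ and make $(N_G(u)\cap Y_j,T)$ an $(\eta\theta_{j+1}/4,\eta,p)$-lower-regular pair for every $T\in\mathcal T$. The implied constant does not depend on $\delta$. So the $O(d)$ exceptions form at most a $\xi$ fraction of any member of $\mathcal T$. If $u_{j+1}$ is not exceptional and $|Y_{j+1}|\ge\eta p|Y_j|/2$, then $Y_{j+1}$ is at least an $\eta/4$ fraction of $N_G(u_{j+1})\cap Y_j$, which gives the second condition. Thus step $j+1$ succeeds with conditional probability at least $1-2\xi$.

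It follows that $|Y_\Delta|\ge(\eta p/2)^\Delta|Z_t|\ge\delta np^\Delta$ with probability at least $1-2\Delta\xi$. Now draw $\Delta$ vertices from each member of $\mathcal T$. They fail to be distinct with probability at most $w^2/\min_{T\in\mathcal T}|T|\le\frac14$. By a union bound over the $\Delta$-subsets of the $w$ draws, they are distinct and form a $c$-clique with probability at least $\frac34-2^w\cdot2\Delta\xi=\frac12$. Since $|T_i|\ge\gamma(\vep_i)|X_i|$ and $\delta$ is small, this proves Lemma~\ref{lem:cliques}.
\end{proof}

In particular $p$ and $d$ are admissible, and it remains to cover $E$. A common neighbour of $q$ vertices of $E$ either sees some colour $\Delta$ times or sees all $r$ colours. The first case produces marked sets, as in the previous section. In the second case we run the loop of Lemma~\ref{lem:key} once more, this time on sets of common neighbours.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
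Let $C_1$ be given by Lemma~\ref{lem:robust}. Let $\delta$ be given by Lemma~\ref{lem:cliques} for $\zeta=1/(5t)$, and let $K$ be given by Lemma~\ref{lem:cover} for $\delta/4$. Choose an integer $C_2$ large in terms of these constants, and then choose $C$ large. Put $M:=C_2d$.

Before exposing $G$, split each $V_j$ into sets $V_j',V_j''$ whose sizes differ by at most one. Whp every $q$-set has at least $np^q/(5t)$ common neighbours in each $V_j'$. Given a colouring and a sequence $\cF$, take $E$ and $j$ from Lemma~\ref{lem:robust}, and put $W:=V_j'\setminus E$ and $Z:=V_j''\setminus E$. Then $|Z|\ge n/(5t)$. Since $np^\Delta\ge np^q\ge Cd/2$, we have
\begin{equation}\label{eq:many}
\delta np^\Delta\ge M,\qquad\text{and}\qquad|N(Q)\cap W|\ge2t(2r)^qM\quad\text{for every $q$-set $Q\subset E$.}
\end{equation}

Give $W$ the $(Z,\delta)$-marking. Say that $v\in E$ is \emph{served} by a list of disjoint subsets of $W$ if, for some colour $c$ and some $a$ sets on the list, there are more than $\Delta|E|$ disjoint $\Delta$-subsets of $N_c(\{v\})\cap W$ that are each $(\delta/2)$-attached to those $a$ sets in colour $c$. Call a $q$-set $Q\subset E$ \emph{colourful} if more than half of the vertices in $N(Q)\cap W$ have edges of all $r$ colours to $Q$.

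Start with the empty list. Suppose that $X_1,\ldots,X_{i-1}$ have been listed, where $i\le t$, and that some colourful set $Q_i$ consists of vertices not served by them. By~\eqref{eq:many}, at least $tM$ vertices of $N(Q_i)\cap W$ colour their edges to $Q_i$ in the same way and use all $r$ colours. Let $X_i$ consist of $M$ of these vertices outside $X_1\cup\cdots\cup X_{i-1}$. Thus, for every colour $c$, some vertex of $Q_i$ is joined to all of $X_i$ in colour $c$.

\begin{claim}\label{claim:served}
Fewer than $t$ sets are listed.
\end{claim}

\begin{proof}
Otherwise, Lemma~\ref{lem:cliques} gives a colour $c$ and indices $i_0<\cdots<i_a$. By averaging, at least a $\delta/2$ fraction of the ordered $\Delta$-tuples from $X_{i_a}$ have distinct entries and are $(\delta/2)$-attached to $X_{i_0},\ldots,X_{i_{a-1}}$ in colour $c$. A maximal disjoint family of such tuples has size at least $\delta M/(2\Delta^2)>\Delta|E|$. So a vertex of $Q_{i_a}$ joined to all of $X_{i_a}$ in colour $c$ is served by $X_1,\ldots,X_{i_a-1}$, contrary to the choice of $Q_{i_a}$. This proves Claim~\ref{claim:served}.
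\end{proof}

Let $E'$ be the set of vertices served by the final list, and let $E'':=E\setminus E'$. By Claim~\ref{claim:served}, $E''$ contains no colourful set.

We first cover $E'$. Greedily choose pairwise disjoint $\Delta$-sets $Y_v$ for $v\in E'$ as in the definition of being served, and delete their vertices from the listed sets. Split the sets $Y_v$ into at most $r2^t$ groups, according to their colour and the listed sets to which they are attached. Apply Lemma~\ref{lem:cover} to the groups one at a time, each time deleting from the listed sets the vertices already used. For a group of size $y\ge1$ we use $H_x$ with $x=KDb^2y$. This pattern has $x$ edges, and so by~\eqref{eq:scatter} it has a scattered family of $Ky$ edges. Altogether these copies have at most $K^2Db^2|E|$ vertices and equally many connectors. By the choice of $C_2$, this number is such a small fraction of $M$ that every group stays $(\delta/4)$-attached and every listed set keeps at least $Kx$ vertices. So Lemma~\ref{lem:cover} applies each time.

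Each $Y_v$ is now the image of an edge $S(u)$ in one of these copies, and $v$ is joined to all of $Y_v$ in the colour of that copy. Map this connector $u$ to $v$. Map all other connectors greedily into $Z$, which is possible by~\eqref{eq:many}. This covers $E'$ by boundedly many disjoint tiles.

We now cover $E''$. Let $W'$ be the set of unused vertices of $W$, so that $|W\setminus W'|\le M-|E|$. Give a $\Delta$-set $S\subset E''$ the colour $c$ if $|N_c(S)\cap W'|\ge|E|$. Let $Q$ be a $q$-subset of $E''$. Since $Q$ is not colourful, at least half of the vertices in $N(Q)\cap W$ see at most $r-1$ colours on $Q$. As $q=(r-1)(\Delta-1)+1$, each of them sees some colour at least $\Delta$ times. By~\eqref{eq:many}, there are a $\Delta$-set $S\subset Q$ and a colour $c$ with $|N_c(S)\cap W|\ge M$, and so $S$ is marked. By Corollary~\ref{cor:indep}, $E''$ has an $\cH$-tiling of bounded size, which we complete greedily within $W'$.

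We have covered $E$ by boundedly many disjoint tiles inside $E\cup V_j$, and Lemma~\ref{lem:robust} tiles the remaining vertices. This proves Theorem~\ref{thm:graphs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHKP} P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa, and Y.~Person. Blow-up lemmas for sparse graphs. arXiv:1612.00622.

\bibitem{BD} D.~Bal and L.~DeBiasio. Partitioning random graphs into monochromatic components. \emph{Electron. J. Combin.}, 24(1):Paper 1.18, 2017.

\bibitem{BKS} M.~Buci\'c, D.~Kor\'andi, and B.~Sudakov. Covering graphs by monochromatic trees and Helly-type results for hypergraphs. \emph{Combinatorica}, 41, 2021. arXiv:1902.05055.

\bibitem{BCFPS} S.~Bustamante, J.~Corsten, N.~Frankl, A.~Pokrovskiy, and J.~Skokan. Partitioning edge-colored hypergraphs into few monochromatic tight cycles. \emph{SIAM J. Discrete Math.}, 34, 2020. arXiv:1903.04471.

\bibitem{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl. Strengthening R\"odl's theorem. \emph{J. Combin. Theory Ser. B}, 163, 2023.

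\bibitem{CFS} D.~Conlon, J.~Fox, and B.~Sudakov. Ramsey numbers of sparse hypergraphs. \emph{Random Structures Algorithms}, 35:1--14, 2009.

\bibitem{CM} J.~Corsten and W.~Mendon\c{c}a. Tiling edge-coloured graphs with few monochromatic bounded-degree graphs. \emph{Combinatorica}, 44, 2024. arXiv:2103.16535.

\bibitem{EGP} P.~Erd\H{o}s, A.~Gy\'arf\'as, and L.~Pyber. Vertex coverings by monochromatic cycles and trees. \emph{J. Combin. Theory Ser. B}, 51:90--95, 1991.

\bibitem{GJ} A.~Gir\~ao and O.~Janzer. Tiling with monochromatic bipartite graphs of bounded maximum degree. arXiv:2109.09642.

\bibitem{GS} A.~Grinshpun and G.~N. S\'ark\"ozy. Monochromatic bounded degree subgraph partitions. \emph{Discrete Math.}, 339:46--53, 2016.

\bibitem{KMNSS} D.~Kor\'andi, F.~Mousset, R.~Nenadov, N.~\v{S}kori\'c, and B.~Sudakov. Monochromatic cycle covers in random graphs. \emph{Random Structures Algorithms}, 53:667--691, 2018.

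\bibitem{LL} R.~Lang and A.~Lo. Monochromatic cycle partitions in random graphs. \emph{Combin. Probab. Comput.}, 30, 2021. arXiv:1807.06607.

\bibitem{Mo} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.}, 356:106793, 2019.

\bibitem{Ng} T.~H. Nguyen. A further extension of R\"odl's theorem. arXiv preprint, August 2022.

\end{thebibliography}
\end{document}
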